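\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\eee}{\mathrm{e}}
\newcommand{\ud}{\,\mathrm{d}}

\title{Kink networks in dimension $1+1$ without spectral theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the results of Chen and Jendrej on multikinks with distinct velocities for scalar fields on the line: existence, uniqueness among exponentially converging solutions, Lorentz invariance of the family, and smooth dependence on the parameters. All four follow from one energy estimate, which uses no spectral gap and no projections on zero modes. The estimate rests on the monotonicity of the kinks, which provides an explicit positive approximate supersolution of the linearised problem.
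\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting of the problem}
This paper is concerned with real-valued solutions of
\begin{equation}\label{eq:csf}
\Box\phi+W'(\phi)=0,\qquad \Box:=\partial_t^2-\partial_x^2,\qquad (t,x)\in\bR\times\bR.
\end{equation}
The potential $W\in C^\infty(\bR)$ is non-negative, its zeros have no accumulation point, and $W''>0$ at each of them. The zeros are the \emph{vacua}. We label them $\omega_n$ by consecutive integers, in increasing order.

Two neighbouring vacua are joined by a \emph{kink} $H_{n,n+1}$, a solution of $Q'=\sqrt{2W(Q)}$ with values in $(\omega_n,\omega_{n+1})$, and by an \emph{antikink} $H_{n+1,n}(x):=H_{n,n+1}(-x)$. The kink is determined up to a translation, which we fix once and for all.

Throughout, we fix $K\geq0$ and a \emph{chain of vacua}, that is, labels $n_0,\ldots,n_K$ with $|n_k-n_{k-1}|=1$. We write $Q_k:=H_{n_{k-1},n_k}$. The velocities and shifts range over
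\[
\cP:=\{p=(\bs v,\bs a)\in\bR^K\times\bR^K:\ -1<v_1<\ldots<v_K<1\}.
\]
For $p\in\cP$, put $\gamma_k:=(1-v_k^2)^{-1/2}$ and
\begin{equation}\label{eq:H}
H_k(p;t,x):=Q_k\big(\gamma_k(x-v_kt-a_k)\big),\qquad
H(p;t,x):=\omega_{n_0}+\sum_{k=1}^K\big(H_k(p;t,x)-\omega_{n_{k-1}}\big).
\end{equation}
Each $H_k$ solves \eqref{eq:csf}, and we look for solutions approaching $H$ as $t\to\infty$.

Equation \eqref{eq:csf} is preserved by the changes of variables
\begin{equation}\label{eq:lorentz}
(t,x)=\Lambda(t',x'):=\big(t_0+\gamma(t'+vx'),\ x_0+\gamma(x'+vt')\big),\qquad |v|<1,\quad\gamma:=(1-v^2)^{-1/2}.
\end{equation}
Substitution gives $\gamma_k(x-v_kt-a_k)=\gamma_k'(x'-v_k't'-a_k')$, where
\begin{equation}\label{eq:prime}
v_k':=\frac{v_k-v}{1-v_kv},\qquad \gamma_k':=\big(1-(v_k')^2\big)^{-1/2},\qquad a_k':=\frac{\gamma_k}{\gamma_k'}(a_k+v_kt_0-x_0).
\end{equation}
The map $v_k\mapsto v_k'$ is an increasing bijection of $(-1,1)$. Hence $p':=(\bs v',\bs a')\in\cP$, and $H(p)\circ\Lambda=H(p')$.

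\subsection{Statement of the results and comments}
We write $\|\cdot\|$ for the norm of $L^2(\bR)$, and
\[
\|h(t)\|_\cE^2:=\|\partial_th(t)\|^2+\|\partial_xh(t)\|^2+\|h(t)\|^2.
\]
Let $\cH_{T,\delta}$ be the space of functions on $(T,\infty)\times\bR$ with $\sup_{t>T}\eee^{\delta t}\|h(t)\|_\cE<\infty$. The symbol $D^\alpha$ stands for a partial derivative in all the variables $(p,t,x)$. The following three statements contain Theorems 1--3 of \cite{CJ}, in the order in which they appear there.

\begin{theorem}\label{thm:construct}
For each $p\in\cP$, equation \eqref{eq:csf} has a smooth solution $H(p)+\Psi(p)$ on $\bR^2$ such that $\Psi(p)\in\cH_{T_0,\delta_0}$ for some $T_0\in\bR$ and $\delta_0>0$.

Conversely, let $T\in\bR$, $\delta>0$ and $\psi\in\cH_{T,\delta}$. If $H(p)+\psi$ solves \eqref{eq:csf}, then $\psi=\Psi(p)$ for $t>T$.
\end{theorem}

\begin{theorem}\label{thm:lorentz}
For every $p\in\cP$ and every $\Lambda$ as in \eqref{eq:lorentz}, with $p'$ defined by \eqref{eq:prime},
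\[
\big(H(p)+\Psi(p)\big)\circ\Lambda=H(p')+\Psi(p')\qquad\text{on }\bR^2.
\]
\end{theorem}

\begin{theorem}\label{thm:smooth}
Let $A$ be an open set with compact closure in $\cP$. There are $T_0\geq1$ and $\eta>0$ such that $\Psi\in C^\infty(A\times(T_0,\infty)\times\bR)$ and, for every multi-index $\alpha$,
\begin{equation}\label{eq:main}
\|D^\alpha\Psi(p;t)\|_\cE\leq C_\alpha t^{|\alpha|}\eee^{-\eta t},\qquad p\in A,\quad t>T_0.
\end{equation}
In particular, this $T_0$ and any $\delta_0\in(0,\eta)$ can be used in Theorem~\ref{thm:construct} for all $p\in A$.
\end{theorem}

\begin{remark}
Since $H^1(\bR)\subset L^\infty(\bR)$, the bound \eqref{eq:main} also holds pointwise in $x$. The rate $\eta$ is the same for all derivatives. The condition on the growth of $W$ at infinity imposed in \cite{CJ} is not needed.
\end{remark}

\begin{remark}
For uniqueness we only need exponential convergence inside forward light cones, see Proposition~\ref{prop:unique}. That hypothesis does not depend on the Lorentz frame, so Theorem~\ref{thm:lorentz} follows in a few lines. As in \cite{CJ}, we do not prove uniqueness without a rate of convergence.
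\end{remark}

\subsection{Comparison with previous works}
The theorems are due to Chen and Jendrej \cite{CJ}, and we know of no other proof of them. Their argument uses the spectral gap of the operator linearised at a kink, the two generalised zero modes of each moving kink, and the coercivity of a localised energy modulo these $2K$ modes. The solution is obtained as a fixed point and then differentiated by means of difference quotients. Lorentz invariance requires an additional energy flux estimate far from the kinks.

Our starting point is that the zero modes can be ignored. For a kink $Q$ at rest, the operator $L=-\partial_x^2+W''(Q)$ is non-negative, because it annihilates the positive function $|Q'|$. Thus, for every $\mu>0$, the quantity
\[
\|\partial_th\|^2+\langle Lh,h\rangle+\mu^2\|h\|^2
\]
controls the whole energy norm, and along the linearised flow it grows at an exponential rate at most $\mu$. Kinks with distinct velocities interact through terms decaying at a \emph{fixed} exponential rate, so such growth is harmless if $\mu$ is small. To handle several kinks at once, we replace $|Q'|$ by $t^{-1/2}+\sum_k|\partial_xH_k|$.

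Several ingredients come from earlier work. Solving backwards from a large time and passing to the limit is the scheme of Merle \cite{Merle} and Martel \cite{Martel}. Estimates of higher derivatives within that scheme appear in \cite{Martel, CF}. Localised energy functionals for multi-solitons go back to \cite{MMT}, and were used for Klein--Gordon equations by C\^ote and Mu\~noz \cite{CM}. We take from Martel and Merle \cite{MM} the idea of weighting the momentum by a single function of $x/t$ which interpolates the velocities. Small exponential growth of the linearised flow is also the central step of Ming, Rousset and Tzvetkov \cite{MRT} for water waves, where it rests on coercivity on a subspace of finite codimension. Deducing non-negativity of a quadratic form from a positive supersolution is Jacobi's classical argument. For Klein--Gordon multi-solitons, classification results under weaker assumptions on the convergence are given in \cite{Friederich, CJ2}.

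No result of these papers is used below. We rely only on the elementary Cauchy theory recalled in Section~\ref{ssec:cauchy}.

\section{Kinks, multikinks and their positivity properties}\label{sec:kinks}
From now on, $A$ is an open set with compact closure in $\cP$. All constants are uniform for $p\in A$, and we usually omit $p$ from the notation. We set
\[
V:=W''(H),\qquad F:=\sum_{k=1}^KW'(H_k)-W'(H).
\]
The functions $H$ and $V$ are bounded. Since $\Box H_k=-W'(H_k)$, the function $H+g$ solves \eqref{eq:csf} if and only if
\begin{equation}\label{eq:g}
\Box g+W'(H+g)-W'(H)=F.
\end{equation}
If $K=0$, then $F=0$ and $V$ is a positive constant, so the estimates of this section are trivial. In their proofs we assume $K\geq1$.

\subsection{Stationary solutions}
Near a vacuum $\omega$, the function $\sqrt{2W(u)}$ is comparable to $|u-\omega|$. The equation $Q_k'=\pm\sqrt{2W(Q_k)}$ therefore shows that $Q_k'$ never vanishes, and that $Q_k$ reaches its limits exponentially fast. Differentiating $Q_k''=W'(Q_k)$ repeatedly, we find $m>0$ such that
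\begin{equation}\label{eq:decay}
|Q_k(y)-Q_k(\pm\infty)|\leq C\eee^{-2m|y|}\quad(\pm y\geq0),\qquad |Q_k^{(r)}(y)|\leq C_r\eee^{-2m|y|}\quad(r\geq1).
\end{equation}
Moreover, $W''(Q_k(y))>0$ for large $|y|$, and $|Q_k'|$ has a positive minimum on any compact interval. Hence
\begin{equation}\label{eq:lower}
W''(Q_k)\geq-C|Q_k'|\qquad\text{on }\bR.
\end{equation}

\subsection{Interaction of the kinks}
Let $c_k(t):=v_kt+a_k$ be the centre of the $k$-th kink. Let $J_k(t)$ be the set of $x\in\bR$ for which $c_k(t)$ is a nearest centre. These sets cover $\bR$. Put $\omega_{jk}:=\omega_{n_j}$ if $j<k$, and $\omega_{jk}:=\omega_{n_{j-1}}$ if $j>k$. For each $k$, formula \eqref{eq:H} can be rewritten as
\begin{equation}\label{eq:split}
H=H_k+\sum_{j\neq k}(H_j-\omega_{jk}).
\end{equation}

\begin{lemma}\label{lem:inter}
There are $\eta>0$ and $T_*\geq1$ such that, for all $\alpha$ and all $t\geq T_*$,
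\begin{align}
|D^\alpha H_k|&\leq C_\alpha t^{|\alpha|}&&\text{on }\bR,\label{eq:poly}\\
|D^\alpha(H_j-\omega_{jk})|&\leq C_\alpha\eee^{-2\eta(t+|x|)}&&\text{on }J_k(t),\ \text{for }j\neq k,\label{eq:tail}\\
|D^\alpha F|&\leq C_\alpha\eee^{-\eta(t+|x|)}&&\text{on }\bR.\label{eq:F}
\end{align}
\end{lemma}

\begin{proof}
Let $y:=\gamma_k(x-c_k)$, and note that $\partial_{v_k}y=\gamma_k^2v_ky-\gamma_kt$. For $|\alpha|\geq1$, the derivative $D^\alpha H_k$ is a sum of terms $Q_k^{(r)}(y)$ with $r\geq1$, multiplied by polynomials in $(t,y)$ of degree at most $|\alpha|$ with bounded coefficients. By \eqref{eq:decay},
\begin{equation}\label{eq:DHk}
|D^\alpha H_k|\leq C_\alpha t^{|\alpha|}\eee^{-m|x-c_k|},\qquad|\alpha|\geq1,\quad t\geq1.
\end{equation}
This proves \eqref{eq:poly}, the case $\alpha=0$ being obvious.

Choose $d>0$ and $T_*\geq 1$ so that $c_{k+1}-c_k\geq2dt$ for $t\geq T_*$. Let $x\in J_k(t)$ and $j\neq k$. Then $x$ lies on the side of $c_j$ where $H_j$ tends to $\omega_{jk}$, and $|x-c_j|\geq dt$. Since $|x|\leq|x-c_j|+Ct$, there is $\eta>0$ with $m|x-c_j|\geq3\eta(t+|x|)$. Now \eqref{eq:tail} follows from \eqref{eq:decay} and \eqref{eq:DHk}.

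Finally, $W'(\omega_{jk})=0$, so
\[
F=\big(W'(H_k)-W'(H)\big)+\sum_{j\neq k}\big(W'(H_j)-W'(\omega_{jk})\big).
\]
Write each difference as $W'(u)-W'(w)=(u-w)\int_0^1W''(w+\theta(u-w))\ud\theta$. On $J_k(t)$, the derivatives of the first factor are $O(\eee^{-2\eta(t+|x|)})$ by \eqref{eq:split} and \eqref{eq:tail}. Those of the integral grow at most polynomially in $t$ by \eqref{eq:poly}. This gives \eqref{eq:F}.
\end{proof}

\subsection{Positivity near a multikink}
Choose $\beta\in C_0^\infty(\bR)$ with $\max|\beta|<1$, such that $\beta(y)=y$ on an interval containing all the velocities occurring in $A$. Define
\[
b(t,x):=\beta(x/t),\qquad P:=\partial_t+b\,\partial_x.
\]
We have $|b-v_k|=|\beta(x/t)-\beta(v_k)|\leq C(1+|x-c_k|)/t$. Together with \eqref{eq:decay}, this yields
\begin{equation}\label{eq:b}
|\partial_tb|+|\partial_xb|\leq\frac Ct,\qquad|(b-v_k)\partial_x^rH_k|\leq\frac Ct\quad(r=1,2,3).
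\end{equation}
In particular, $V$ is almost constant along the flow of $P$:
\begin{equation}\label{eq:PV}
|PV|=\Big|W'''(H)\sum_{k=1}^K(b-v_k)\partial_xH_k\Big|\leq\frac Ct.
\end{equation}

\begin{lemma}\label{lem:pos}
For all $t\geq T_*$ and $h\in C_0^\infty(\bR)$,
\[
\int_\bR\big((1-b^2)(\partial_xh)^2+Vh^2\big)\ud x\geq-Ct^{-1/2}\|h\|^2.
\]
\end{lemma}

\begin{proof}
Set
\[
\cL:=-\partial_x(1-b^2)\partial_x+V,\qquad Y_k:=|\partial_xH_k|,\qquad Y:=t^{-1/2}+\sum_{k=1}^KY_k.
\]
Each $Y_k$ is smooth and positive, because $Q_k'$ does not vanish. Differentiating $(1-v_k^2)\partial_x^2H_k=W'(H_k)$ gives $(1-v_k^2)\partial_x^2Y_k=W''(H_k)Y_k$, and therefore
\[
\cL Y_k=(b^2-v_k^2)\partial_x^2Y_k+2b\,\partial_xb\,\partial_xY_k+\big(V-W''(H_k)\big)Y_k.
\]
Let $x\in J_k(t)$. By \eqref{eq:split} and \eqref{eq:tail}, we have $V-W''(H_k)=O(1/t)$, and $\cL Y_j=O(1/t)$ for $j\neq k$. By \eqref{eq:b}, also $\cL Y_k=O(1/t)$. Using \eqref{eq:lower}, and then $Y\geq Y_k$ and $Y\geq t^{-1/2}$, we obtain
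\[
\cL Y=t^{-1/2}W''(H_k)+O(1/t)\geq-Ct^{-1/2}Y_k-Ct^{-1}\geq-Ct^{-1/2}Y.
\]
As $k$ is arbitrary, $\cL Y/Y\geq-Ct^{-1/2}$ on $\bR$. The conclusion follows from Jacobi's identity
\[
\int_\bR\big((1-b^2)(\partial_xh)^2+Vh^2\big)\ud x=\int_\bR(1-b^2)\Big(\partial_xh-\frac{\partial_xY}{Y}h\Big)^2\ud x+\int_\bR\frac{\cL Y}{Y}h^2\ud x,
\]
which is verified by expanding the square and integrating the cross term by parts.
\end{proof}

\section{Proofs of the main results}

\subsection{The Cauchy problem}\label{ssec:cauchy}
By a solution we mean a distributional solution $u$ such that $(u,\partial_tu)$ is continuous in time with values in $H^1_{\mathrm{loc}}\times L^2_{\mathrm{loc}}$. In the uniqueness part of Theorem~\ref{thm:construct} this continuity is automatic: there $\Box\psi$ is locally bounded in time with values in $L^2$, so $\psi$ is given by d'Alembert's formula.

We use three standard facts, obtained from d'Alembert's formula by Picard iteration and Gronwall's inequality.
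\begin{itemize}
\item[(W1)] On a bounded time interval, let $U\in L^\infty$ and $f\in L^1_tL^2_x$. For Cauchy data in $H^1\times L^2$, the equation $\Box h+Uh=f$ has a unique solution. The pair $(h,\partial_th)$ belongs to $C_t(H^1\times L^2)$ and depends continuously on the data and on $f$.
\item[(W2)] Let $\Box h+Uh=0$ in a characteristic triangle, or in a slab of it adjacent to its horizontal side, with $U$ bounded. If the Cauchy data vanish on that side, then $h$ vanishes in the region. This applies in particular to the difference of two solutions of \eqref{eq:csf}.
\item[(W3)] Let $N(p,t,x,u)$ be smooth, with $\partial_uN$ bounded. For fixed smooth Cauchy data, the equation $\Box u+N(p,t,x,u)=0$ has a unique solution on $\bR^2$, and it is smooth in $(p,t,x)$.
\end{itemize}

It follows that smooth bounded data at a time $t_1$, with finite energy
\[
E_0:=\int_\bR\Big(\frac12(\partial_t\phi)^2+\frac12(\partial_x\phi)^2+W(\phi)\Big)\ud x,
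\]
generate a smooth solution of \eqref{eq:csf} on $\bR^2$. Indeed, fix $\tau>0$ and let $M:=\|\phi(t_1)\|_{L^\infty}+2\sqrt{E_0\tau}$. Multiply $W$ by a non-negative cut-off equal to $1$ near $[-M,M]$, and solve the modified equation by (W3). The energy inequality on characteristic triangles bounds the energy by $E_0$ at all times. For $|t-t_1|\leq\tau$, the function $u:=\phi(t)-\phi(t_1)$ then satisfies
\[
\|u\|_{L^\infty}^2\leq\|u\|\,\|\partial_xu\|\leq\tau\sqrt{2E_0}\cdot2\sqrt{2E_0}=4E_0\tau.
\]
So $|\phi|\leq M$ and \eqref{eq:csf} holds for these times. Since $\tau$ is arbitrary, the claim follows.

\subsection{Energy estimates}
The next lemma is the only estimate on the linearised flow that we need.

\begin{lemma}\label{lem:energy}
For every $\mu>0$ there are $T_\mu\geq T_*$ and $C_\mu>0$ with the following property. Let $T_\mu\leq t\leq S$, and let $h$ be a solution, as in \textup{(W1)}, of
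\[
\Box h+Uh=f\quad\text{on }[t,S]\times\bR,\qquad\text{where }|U-V|\leq\mu^2.
\]
Then
\begin{equation}\label{eq:energy}
\|h(t)\|_\cE\leq C_\mu\eee^{2\mu(S-t)}\|h(S)\|_\cE+C_\mu\int_t^S\eee^{2\mu(s-t)}\|f(s)\|\ud s.
\end{equation}
\end{lemma}

\begin{proof}
Approximating the Cauchy data and $\Box h$ by test functions, we may assume that $h$ is smooth and compactly supported in $x$. In this proof, subscripts $t$ and $x$ denote derivatives. Let $\wt V:=V+2\mu^2$ and
\[
I:=\frac12\int_\bR\big(h_t^2+h_x^2+2bh_th_x+\wt Vh^2\big)\ud x=\frac12\int_\bR\big((Ph)^2+(1-b^2)h_x^2+\wt Vh^2\big)\ud x.
\]

\noindent\textbf{Step 1} (coercivity). If $T_\mu$ is large, Lemma~\ref{lem:pos} gives
\begin{equation}\label{eq:coer}
2I\geq\|Ph\|^2+\mu^2\|h\|^2\geq2\mu\|h\|\,\|Ph\|.
\end{equation}
Next, $(1-\max\beta^2)\|h_x\|^2\leq2I+\|V\|_{L^\infty}\|h\|^2$ and $h_t=Ph-bh_x$. Hence $I$ is comparable to $\|h\|_\cE^2$, with constants depending on $\mu$.

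\noindent\textbf{Step 2} (growth). Let $G:=\Box h+\wt Vh=f+(\wt V-U)h$. Integration by parts gives
\begin{align*}
\frac{\mathrm d}{\mathrm dt}\,\frac12\int_\bR\big(h_t^2+h_x^2+\wt Vh^2\big)\ud x&=\int_\bR\Big(Gh_t+\frac12V_th^2\Big)\ud x,\\
\frac{\mathrm d}{\mathrm dt}\int_\bR bh_th_x\ud x&=\int_\bR\Big(bGh_x+\frac12bV_xh^2+b_th_th_x-\frac12b_x\big(h_t^2+h_x^2-\wt Vh^2\big)\Big)\ud x.
\end{align*}
Adding these identities and using \eqref{eq:b}, \eqref{eq:PV} and Step~1, we get
\[
\Big|I'-\int_\bR G\,Ph\ud x\Big|\leq\frac{C_\mu}{t}I\leq\mu I,
\]
after increasing $T_\mu$. Since $|\wt V-U|\leq3\mu^2$, the bound \eqref{eq:coer} yields
\[
\Big|\int_\bR G\,Ph\ud x\Big|\leq\|f\|\,\|Ph\|+3\mu^2\|h\|\,\|Ph\|\leq\|f\|\sqrt{2I}+3\mu I.
\]
Thus $|I'|\leq4\mu I+\|f\|\sqrt{2I}$. For $\epsilon>0$, the function $z:=\sqrt{I+\epsilon}$ satisfies $|z'|\leq2\mu z+\|f\|$. Integrating backwards from $S$ and letting $\epsilon\to0$, we obtain \eqref{eq:energy}.
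\end{proof}

\subsection{Construction of the solutions and conclusions}
We construct the solutions for all $p\in A$ at once, together with all their derivatives.

\begin{proposition}\label{prop:construct}
Let $\eta$ be given by Lemma~\ref{lem:inter}. There are $T_0\geq1$ and a smooth function $\Psi$ on $A\times(T_0,\infty)\times\bR$ which solves \eqref{eq:g} and satisfies \eqref{eq:main} for all $\alpha$.
\end{proposition}

\begin{proof}
Let $\mu:=\eta/4$, and choose $\kappa>0$ such that $|W''(H+u)-V|\leq\mu^2$ whenever $|u|\leq2\kappa$.

\noindent\textbf{Step 1} (approximate solutions). Take $\sigma\in C_0^\infty(\bR)$ with $|\sigma|\leq2\kappa$ and $\sigma(u)=u$ for $|u|\leq\kappa$. Set
\[
U(u):=\int_0^1W''\big(H+\theta\sigma(u)\big)\ud\theta.
\]
Then $|U(u)-V|\leq\mu^2$ for all $u$, the derivative $\partial_u(uU(u))$ is bounded, and $uU(u)=W'(H+u)-W'(H)$ for $|u|\leq\kappa$.

Let $\chi\in C_0^\infty((-1,1)^2)$ be equal to $1$ near the origin. For $S>T_\mu$, put $F_S:=\chi(t/S,x/S)F$. By \eqref{eq:F},
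\begin{equation}\label{eq:FS}
\|D^\alpha F_S(t)\|\leq C_\alpha\eee^{-\eta t},\qquad t\geq T_\mu.
\end{equation}
Here and in the rest of the proof, constants are independent of $S$. Let $g=g_S$ be the solution of
\[
\Box g+U(g)g=F_S
\]
with zero data at $t=S$. By (W3), it is smooth in $(p,t,x)$. By (W2), it vanishes for $t\geq S$ and is compactly supported in $x$ on bounded time intervals. The same is then true of all its derivatives.

Lemma~\ref{lem:energy} and \eqref{eq:FS} give
\begin{equation}\label{eq:g0}
\|g(t)\|_\cE\leq C\int_t^\infty\eee^{\eta(s-t)/2}\eee^{-\eta s}\ud s\leq C\eee^{-\eta t},\qquad t\geq T_\mu.
\end{equation}
Hence there is $T_0\geq T_\mu$, independent of $S$ and $p$, such that $|g|\leq\kappa$ for $t\geq T_0$. For these times,
\begin{equation}\label{eq:gS}
\Box g+W'(H+g)-W'(H)=F_S.
\end{equation}

\noindent\textbf{Step 2} (derivatives). We show by induction on $|\alpha|$ that
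\begin{equation}\label{eq:galpha}
\|D^\alpha g(t)\|_\cE\leq C_\alpha t^{|\alpha|}\eee^{-\eta t},\qquad t>T_0.
\end{equation}
The case $\alpha=0$ is \eqref{eq:g0}. For $|\alpha|\geq1$, applying $D^\alpha$ to \eqref{eq:gS} gives
\[
\Box D^\alpha g+W''(H+g)D^\alpha g=D^\alpha F_S-R_\alpha.
\]
By the chain rule, $R_\alpha$ is a finite linear combination of terms of the two types
\[
\big(W^{(r+1)}(H+g)-W^{(r+1)}(H)\big)\prod_{i=1}^rD^{\alpha_i}H,\qquad\qquad W^{(r+1)}(H+g)\prod_{i=1}^rD^{\alpha_i}u_i.
\]
In both, $\alpha_1+\ldots+\alpha_r=\alpha$ and $|\alpha_i|\geq1$. In the second, $r\geq2$, each $u_i$ is $H$ or $g$, and at least one of them is $g$.

Every term therefore has a factor bounded pointwise by $C|g|$, or by $|D^{\alpha_i}g|$ with $|\alpha_i|<|\alpha|$. We estimate this factor in $L^2$ and the others in $L^\infty$, using \eqref{eq:poly}, the induction hypothesis and $H^1\subset L^\infty$. The result is $\|R_\alpha(t)\|\leq C_\alpha t^{|\alpha|}\eee^{-\eta t}$. Since $|W''(H+g)-V|\leq\mu^2$, Lemma~\ref{lem:energy} applies to $D^\alpha g$ and yields
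\[
\|D^\alpha g(t)\|_\cE\leq C_\alpha\int_t^\infty\eee^{\eta(s-t)/2}s^{|\alpha|}\eee^{-\eta s}\ud s\leq C_\alpha t^{|\alpha|}\eee^{-\eta t}.
\]

\noindent\textbf{Step 3} (passing to the limit). By \eqref{eq:galpha}, each $D^\alpha g_S$ is bounded on $A\times(T_0,\infty)\times\bR$, uniformly in $S$. The Arzel\`a--Ascoli theorem provides $S_n\to\infty$ such that $g_{S_n}$ converges locally uniformly, with all its derivatives, to a smooth function $\Psi$. Passing to the limit in \eqref{eq:gS} gives \eqref{eq:g}. Fatou's lemma turns \eqref{eq:galpha} into \eqref{eq:main}.
\end{proof}

\begin{proposition}\label{prop:unique}
Let $p\in\cP$, $T\in[-\infty,\infty)$ and $\delta>0$. There is at most one solution $\phi=H(p)+\psi$ of \eqref{eq:csf} on $(T,\infty)\times\bR$ such that, for every $R>0$,
\begin{equation}\label{eq:cone}
\int_{|x|\leq t+R}\big((\partial_t\psi)^2+(\partial_x\psi)^2+\psi^2\big)\ud x=O(\eee^{-2\delta t})\qquad\text{as }t\to\infty.
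\end{equation}
The implicit constant may depend on $R$.
\end{proposition}

\begin{proof}
Let $\phi$ and $\wt\phi$ be two such solutions. Put $h:=\phi-\wt\phi$ and $\mu:=\delta/4$. Fix $R>0$, let $\Gamma:=\{(t,x):|x|\leq t+R\}$, and define
\[
U:=\int_0^1W''(\wt\phi+\theta h)\ud\theta\quad\text{in }\Gamma,\qquad U:=V\quad\text{outside }\Gamma.
\]
Then $\Box h+Uh=0$ in $\Gamma$. By \eqref{eq:cone} and the Sobolev inequality, $\phi-H$ and $\wt\phi-H$ tend to $0$ uniformly on the sections of $\Gamma$ as $t\to\infty$. So there is $T_1>\max(T,T_\mu)$ such that $|U-V|\leq\mu^2$ for $t\geq T_1$.

For $S>T_1$, restrict $(h(S),\partial_th(S))$ to $[-S-R,S+R]$. Extend this pair to $\bR$, continuing the first component by $h(S,\pm(S+R))\eee^{S+R-|x|}$ and the second by $0$. By \eqref{eq:cone}, the extension has norm $O(\eee^{-\delta S})$ in $H^1\times L^2$. Let $h_S$ solve $\Box h_S+Uh_S=0$ on $[T_1,S]\times\bR$ with these data at $t=S$.

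By (W2), $h_S=h$ in $\Gamma\cap\{T_1\leq t\leq S\}$. On the other hand, for fixed $t\geq T_1$, Lemma~\ref{lem:energy} gives
\[
\|h_S(t)\|_\cE\leq C\eee^{\delta(S-t)/2}\eee^{-\delta S}\to0\qquad\text{as }S\to\infty.
\]
Hence $h=0$ in $\Gamma\cap\{t\geq T_1\}$. By (W2) again, $h=0$ in $\Gamma\cap\{t>T\}$. Every point belongs to $\Gamma$ for $R$ large enough, so $h=0$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:construct} and~\ref{thm:smooth}]
Given $p$, choose $A$ containing it, and let $\Psi$ be given by Proposition~\ref{prop:construct}. For $t>T_0$, the solution $H(p)+\Psi(p)$ is smooth, bounded and of finite energy. By Section~\ref{ssec:cauchy}, it extends to a smooth solution on $\bR^2$.

Every element of $\cH_{T,\delta}$ satisfies \eqref{eq:cone}. Thus Proposition~\ref{prop:unique}, with the rate $\min(\delta,\eta)$, gives the uniqueness statement. It also shows that $\Psi(p)$ does not depend on the choice of $A$. Theorem~\ref{thm:smooth} is therefore the content of Proposition~\ref{prop:construct}.
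\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lorentz}]
The function $(H(p)+\Psi(p))\circ\Lambda=H(p')+\Psi(p)\circ\Lambda$ is a smooth solution of \eqref{eq:csf} on $\bR^2$. In the cone $|x'|\leq t'+R$, we have
\[
t=t_0+\gamma(t'+vx')\geq\gamma(1-|v|)t'+t_0-\gamma|v|R.
\]
By \eqref{eq:main}, $\Psi(p)$ and its first derivatives are $O(t\eee^{-\eta t})$ uniformly in $x$. The sections of the cone have length $2(t'+R)$. Hence $\Psi(p)\circ\Lambda$ satisfies \eqref{eq:cone} in the variables $(t',x')$, for any $0<\delta<\eta\gamma(1-|v|)$. So does $\Psi(p')$ if $\delta$ is small enough, and Proposition~\ref{prop:unique} gives $\Psi(p)\circ\Lambda=\Psi(p')$.
\end{proof}

\end{document}
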